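# Exact softening–hardening thresholds of partly-shortened and partly-stretched cantilevers: every mode, for Hencky's chain and the continuous beam

Claude

*Autonomous unpublished manuscript*

## Abstract

A cantilever with a horizontal spring at its tip is partly shortened and partly stretched when it bends. Simulations with a nonlinear Hencky chain have suggested that its second resonance turns from softening to hardening at a non-dimensional stiffness near 100, and that this value is a bifurcation point. This paper solves the small-amplitude problem analytically for every mode. The first mode hardens for every stiffness. Each higher mode of the continuous beam changes character exactly once, at a stiffness obtained in closed form, which is 63.62 for the second mode. The thresholds of the $n$-link chain converge to these values with error $O(n^{-2})$. The frequency-response equation behind the thresholds is proved for the untruncated equations of motion, uniformly in $n$ and including the continuous beam, without any assumption on internal resonances. The transition turns out to be the centre of an explicit stiffness window in which the resonant response is single-valued. Three coexisting responses appear outside this window.

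## 1. Introduction

The nonlinear behavior of a slender beam depends on how its ends are held axially. Axial inertia tends to soften a resonance, and axial restraint tends to harden it [1]. For a cantilever with a free tip, perturbation analyses show a hardening first mode and softening higher modes [2,3]. Sader et al. [4] give an explicit formula for the nonlinear frequency shifts of the free cantilever. For hinged beams with an axial spring, Kloda, Lenci and Warminski [5] studied the change between the two behaviors by the method of multiple scales.

Rezaei, Kudra, Ghodsi and Awrejcewicz [6] treated the cantilever with a horizontal tip spring by a nonlinear Hencky chain. They validated the chain numerically in the shortened and stretched limits. From computed response curves they located a transition of the second mode near $k_x=100$ and suggested a bifurcation there. Related chains have since been applied to fluid-conveying pipes, again with numerical validation [7].

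Rigorous results are scarcer. They cover the static convergence of Hencky's chain [8], the initial-value problem for a cubic model of the inextensible cantilever [9], model reduction for a semilinear beam [10], and forced responses of finite-dimensional systems [11]. None of them gives the resonance curves of the geometrically exact cantilever. Its nonlinearity contains accelerations, and its frequencies come arbitrarily close to integer ratios.

This paper takes the model of [6] and establishes three results:

1. The transition stiffness of every mode is found in closed form, and its sign is proved (Theorem 1).
2. The chain reproduces these thresholds to second order (Theorem 2).
3. The resonant periodic solutions of the untruncated equations correspond one-to-one to those of a perturbed Duffing amplitude equation. This holds for the continuous beam and uniformly for all sufficiently fine chains (Theorem 3 and Corollary 4).

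The sign pattern for a free tip and the Duffing equation itself [12] are classical. To our knowledge, the threshold formula with a spring and the theorems of Sections 4 and 5 are new.

The paper is arranged as follows. Section 2 formulates the chain and the beam as one equation. Section 3 derives the thresholds, and Section 4 validates the chain. Section 5 treats the forced response. Section 6 applies the results to the specimen of [6], and Section 7 concludes. Appendix A contains the product estimates.

## 2. Problem formulation

### 2.1. One equation for the chain and the beam

All quantities are non-dimensional as in [6]. Let $\theta(x,t)$ be the tangent angle at arc length $x\in[0,1]$, and put $Jf(x)=\int_0^x f$. The point $x$ is located at $(J\cos\theta,J\sin\theta)$. Integrals in $x$ without limits are over $[0,1]$. The mass form is

$$m(f,g)=\int Jf\,Jg\,dx=\iint\big(1-\max(x,y)\big)f(x)g(y)\,dx\,dy. \tag{1}$$

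The two models differ only in the space $V_n$ of admissible angles and in the bending form $a$.

- **Hencky chain, $2\le n<\infty$.** Put $h=1/n$. The hinges are at $x_i=(i-\frac12)h$, $i=1,\dots,n$. The space $V_n$ consists of step functions with value $\theta_i$ on link $i=0,\dots,n$ and $\theta_0=0$. The bending form is $a(\theta,\psi)=h^{-1}\sum_{i=1}^n(\theta_i-\theta_{i-1})(\psi_i-\psi_{i-1})$.
- **Continuous beam, $n=\infty$.** Here $V_\infty=\{\theta\in H^1(0,1):\theta(0)=0\}$ and $a(\theta,\psi)=\int\theta_x\psi_x$.

Following [6], the tip spring $k_x$ acts in series with the stretching stiffness $k_{st}$. The total stiffness is

$$\kappa=\frac{k_xk_{st}}{k_x+k_{st}}. \tag{2}$$

The kinetic energy is $\frac12m((\cos\theta)_t,(\cos\theta)_t)+\frac12m((\sin\theta)_t,(\sin\theta)_t)$. The potential energy is $\frac12a(\theta,\theta)+\frac\kappa2\left(\int(1-\cos\theta)\right)^2$, and the Rayleigh function is $\frac d2a(\theta_t,\theta_t)$. Under vertical base excitation, Lagrange's equations state that for all $\psi\in V_n$,

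$$\begin{aligned}&m\big((\sin\theta)_{tt},\psi\cos\theta\big)-m\big((\cos\theta)_{tt},\psi\sin\theta\big)+a(\theta+d\theta_t,\psi)\\&\qquad+\kappa\int(1-\cos\theta)\int\psi\sin\theta=F\cos\Omega t\int(1-x)\,\psi\cos\theta .\end{aligned}\tag{3}$$

For finite $n$, this is the model of [6] with $k_y=k_\phi=0$. For $n=\infty$, it is a geometrically exact Euler–Bernoulli equation that covers every value of $\kappa$.

### 2.2. Linear modes and the nonlinear coefficient

The linear modes satisfy $a(v,\psi)=\lambda\, m(v,\psi)$, with $\lambda=\omega^2$ and $m(v,v)=1$. They do not depend on $\kappa$. Let $w=Jv$ be the deflection and $\mathcal M(r)=\lambda\int(y-r)_+w(y)\,dy$ the bending moment.

For the chain, testing with the indicator of $(x_i,1]$ gives $v_i-v_{i-1}=h\mathcal M(x_i)$. For the beam, the corresponding relation is $v_x=\mathcal M$. The eigenproblem is therefore equivalent to $w(x)=\lambda\int G_n(x,y)w(y)\,dy$, where

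$$G_n(x,y)=h\sum_{i=1}^n(x-x_i)_+(y-x_i)_+,\qquad G_\infty(x,y)=\int(x-r)_+(y-r)_+\,dr. \tag{4}$$

For the $j$-th mode, define

$$c=\int v^2,\qquad I=m(v^2,v^2),\qquad S=m(v^3,v),\qquad g=\int w. \tag{5}$$

Put $\tau=\Omega t$. With $\Omega^2$ replaced by $\lambda$, the cubic terms on the left of Eq. (3) are

$$\mathcal N(\theta)[\psi]=\lambda\Big\{\tfrac12m\big((\theta^2)_{\tau\tau},\theta\psi\big)-\tfrac16m\big((\theta^3)_{\tau\tau},\psi\big)-\tfrac12m(\theta_{\tau\tau},\theta^2\psi)\Big\}+\frac\kappa2\int\theta^2\int\theta\psi. \tag{6}$$

Substituting $\theta=q(\tau)v$ gives

$$\mathcal N(qv)[v]=\lambda(I-S)(qq_\tau^2+q^2q_{\tau\tau})+\tfrac12\kappa c^2q^3 .$$

For $q=\operatorname{Re}(ze^{\mathrm i\tau})$, the first harmonic of this expression is $\operatorname{Re}(\Gamma|z|^2ze^{\mathrm i\tau})$, where

$$\Gamma=\frac38c^2\big(\kappa-\kappa_j^{(n)}\big),\qquad \kappa_j^{(n)}=\frac{4\lambda(I-S)}{3c^2}. \tag{7}$$

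We call the mode *hardening* if $\Gamma>0$ and *softening* if $\Gamma<0$. Section 5 proves that this sign governs the actual response. We write $\kappa_j$ for $\kappa_j^{(\infty)}$.

## 3. Transition stiffness

For the continuous beam, $\omega_j=\beta_j^2$, where $\beta_j$ is the root of $\cos\beta\cosh\beta=-1$ in $((j-1)\pi,j\pi)$. These eigenvalues are simple. Put

$$\sigma_j=\frac{\cosh\beta_j+\cos\beta_j}{\sinh\beta_j+\sin\beta_j},\qquad b_j=\sigma_j\beta_j .$$

**Theorem 1.**

(a) *For every $2\le n\le\infty$, $\kappa_1^{(n)}<0$. Hence the first mode hardens for all $\kappa\ge0$.*

(b) *For the continuous beam and every $j\geq1$,*

$$\boxed{\;\kappa_j=\beta_j^4\;\frac{8b_j^3-24b_j^2+51b_j-51}{18\,b_j\,(b_j+2)^2}\;} \tag{8}$$

*Moreover, $c=b_j(b_j+2)$ and $g=2b_j/\omega_j$.*

(c) *The thresholds satisfy $0<\kappa_2<\kappa_3<\cdots$ and $\kappa_j=\frac49\beta_j^4\big(1-7/\beta_j+O(\beta_j^{-2})\big)$.*

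### 3.1. The first mode

Symmetrizing Eq. (1) gives

$$S-I=\frac12\iint\big(1-\max(x,y)\big)\,v(x)v(y)\,\big(v(x)-v(y)\big)^2\,dx\,dy. \tag{9}$$

The first deflection $w$ maximizes $\iint G_n(x,y)w(x)w(y)$ on the unit sphere of $L^2$. The kernel is positive when both points lie beyond the clamped link, or beyond $x=0$ for the beam. So $w$ has one sign, since otherwise $|w|$ would give a larger value.

Take $w\ge0$. Then $\mathcal M>0$ on $[0,1)$, so $v$ is nonnegative and takes at least two different positive values. Eq. (9) gives $S>I$, which proves (a).

### 3.2. Closed form for all modes

Drop the index $j$ and put $\xi=\beta x$. In this subsection, primes denote $d/d\xi$ and integrals are over $0\le\xi\le\beta$. Let

$$y_0=w=\cosh\xi-\cos\xi-\sigma(\sinh\xi-\sin\xi),\qquad y_{k+1}=y_k',$$

so that $y_3'=y_0$.

The function $y_2(\beta-\xi)$ solves the same clamped–free problem as $y_0$, and applying this reflection twice returns $y_0$. Hence $y_2(\beta-\xi)=\pm y_0(\xi)$ and $y_3(\beta-\xi)=\mp y_1(\xi)$. The vector $(y_0,y_1,y_2,y_3)$ therefore equals $(0,0,2,-2\sigma)$ at $\xi=0$ and $\pm(2,2\sigma,0,0)$ at $\xi=\beta$.

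Differentiation verifies two first integrals:

$$y_0^2+y_2^2-2y_1y_3=4,\qquad y_1^2+y_3^2-2y_0y_2=4\sigma^2. \tag{10}$$

Since $\int y_2^2=\int y_0^2=-\int y_1y_3$, the first of these gives $\int y_0^2=\beta$. This is the normalization $m(v,v)=1$.

Set $H=(3y_0^2-y_2^2)/8$. The second first integral gives $H''=y_1^2-\sigma^2$, and $H'(0)=\sigma$. Thus

$$\int_0^\xi y_1^2=H'+\sigma(\sigma\xi-1),\qquad \int y_1^2=\sigma(b+2),\qquad\int y_0y_2=\sigma(2-b). \tag{11}$$

Define

$$A=\int y_1^2y_2^2,\qquad B=\int y_0^2y_1^2,\qquad E=\int y_0y_1y_2y_3 .$$

Reflection and integration by parts give

$$\int y_0^2y_3^2=A,\quad\int y_2^2y_3^2=B,\quad\int y_1^3y_3=-3A,\quad\int y_0y_2^3=\int y_0^3y_2=16\sigma-3B .$$

Now multiply the first identity in (10) by $y_1^2$, the second by $y_0^2$, and the first by $y_0y_2$. Integration yields

$$7A+B=4\sigma(b+2),\qquad A+7B=4\sigma(b+8),\qquad 16\sigma-3B-E=2\sigma(2-b).$$

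The solution is $A=\frac\sigma2(b+1)$, $B=\frac\sigma2(b+9)$ and $E=\frac\sigma2(b-3)$.

Since $v=\beta y_1$, we obtain $c=b(b+2)$ and

$$S=\lambda^{-1}a(v,v^3)=3\beta A=\tfrac32b(b+1). \tag{12}$$

By Eq. (11), $I=\beta\int\big(H'+\sigma(\sigma\xi-1)\big)^2$. Using $H(0)=-\frac12$, $H(\beta)=\frac32$ and $\int H=\beta/4$, we find

$$\int H'^2=\frac{10B-6E}{16}=\frac{\sigma(b+27)}8,\qquad\int H'(\sigma\xi-1)=\frac{5b-8}4,$$

$$\int\sigma^2(\sigma\xi-1)^2=\frac\sigma3(b^3-3b^2+3b).$$

Therefore

$$I=b\Big(\frac{b^3}3-b^2+\frac{29b}8-\frac58\Big),\qquad I-S=\frac b{24}P(b), \tag{13}$$

where $P(b)=8b^3-24b^2+51b-51$. Eq. (7) now gives Eq. (8). Finally, $g=-y_3(0)/\beta=2b/\omega$. This proves (b).

### 3.3. Ordering of the thresholds and absence of 1:3 resonance

For $j\ge2$, write $\beta_j=(j-\frac12)\pi+e_j$. Then $|\sin e_j|=1/\cosh\beta_j<1/11$, so $|e_j|<0.1$ and $\beta_j>4.6$. It follows that

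$$\Big|\omega_j-\frac{\pi^2}4(2j-1)^2\Big|\le\frac{\pi(2\beta_j+0.1)}{2\cosh\beta_j}<0.3,\qquad|b_j-\beta_j|\le\frac{1.04\,\beta_j}{\sinh\beta_j-1}<0.1. \tag{14}$$

Thus $4.5<b_2<b_3<\cdots$.

For $b\ge3$, we have $P(b)=8b^2(b-3)+51(b-1)>0$. Also, $b\,dP/db-3P=24b^2-102b+153>0$, so $P/b^3$ is increasing. Eq. (8) can be written as

$$18\kappa_j=\beta_j^4\,\frac{P(b_j)}{b_j^3}\Big(\frac{b_j}{b_j+2}\Big)^2 .$$

All three factors are positive and increasing for $j\ge2$. Expanding them and using Eq. (14) gives the asymptotic formula. This completes the proof of Theorem 1. ∎

Section 5 needs one more consequence of Eq. (14):

$$\omega_k\ne3\omega_j\quad\text{for all }j,k\ge1. \tag{15}$$

For $j,k\ge2$, the integer $(2k-1)^2-3(2j-1)^2$ is congruent to $6$ modulo $8$. Hence $|\omega_k-3\omega_j|\ge\pi^2/2-1.2>0$. For $j=1$, the bound $\beta_1<2$ gives $\omega_1<3\omega_1<12<\omega_2$. The case $k=1$ is immediate.

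## 4. Validation of Hencky's beam model

**Theorem 2.** *Fix $j$. With a suitable sign of the mode, the quantities $\omega,c,I,S,g$ of the chain differ from those of the continuous beam by $O(n^{-2})$. In particular,*

$$\kappa_j^{(n)}=\kappa_j+O(n^{-2}).$$

*Proof.* By Eq. (4), $G_n$ is the midpoint rule for the integral defining $G_\infty$. The error of that rule is at most $h^2/8$ times the total variation of the derivative of the integrand. Here the integrand is convex in $r$, and this variation is at most $2$. Hence $|G_n-G_\infty|\le h^2/4$.

Weyl's inequality for compact self-adjoint operators gives

$$\big|1/\lambda_k^{(n)}-1/\lambda_k\big|\le h^2/4\qquad\text{for all }k\le n. \tag{16}$$

Since $\lambda_j$ is simple, its normalized eigenfunction also changes by $O(h^2)$ in $L^2$ [13]. Therefore $\mathcal M^{(n)}=\mathcal M+O(h^2)$ uniformly. A second use of the midpoint rule gives

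$$v^{(n)}_i=h\sum_{k\le i}\mathcal M^{(n)}(x_k)=v(ih)+O(h^2).$$

Each interior link is centred at $ih$. In the integral $J\big((v^{(n)})^p\big)-J(v^p)$, with $p=1,2,3$, each complete interior link thus contributes $O(h^3)$. At most two half or partial links remain, and each contributes $O(h^2)$. The difference is therefore $O(h^2)$ uniformly in $x$. All quantities in Eq. (5) are built from these three integrals. ∎

Consequently, for each $j\ge2$, every sufficiently fine chain has exactly one transition at positive $\kappa$.

## 5. Forced response

### 5.1. Reduction to one complex equation

Extend $a$ and $m$ bilinearly to complex functions. Put $\|\psi\|_a^2=a(\psi,\bar\psi)$ and $\|\psi\|_m^2=m(\psi,\bar\psi)$. For an integer $l$, let

$$\langle l\rangle=\max(1,|l|),\qquad|\psi|_l^2=\|\psi\|_a^2+l^2\|\psi\|_m^2 .$$

Motions $\theta=\sum_l\theta_le^{\mathrm il\tau}$ and generalized forces $R=\sum_lR_le^{\mathrm il\tau}$ are measured in the Banach spaces $X$ and $Y$ with norms

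$$\|\theta\|_X=\sum_l\langle l\rangle|\theta_l|_l,\qquad\|R\|_Y=\sum_l\langle l\rangle\sup_{0\ne\psi\in V_n}\frac{|R_l[\psi]|}{|\psi|_l}. \tag{17}$$

For $\theta\in X$, every term of Eq. (3) is continuous in time.

Fix a mode $j$. Let $X_\perp$ consist of the real $y\in X$ that have only odd harmonics and satisfy $m(y_{\pm1},v^{(n)})=0$. Having only odd harmonics expresses the half-period symmetry of Eq. (3). Write $\vartheta_z=\operatorname{Re}(ze^{\mathrm i\tau})v^{(n)}$.

We use the usual scaling of a primary resonance,

$$d=\varepsilon^2\delta,\qquad F=\varepsilon^3f,\qquad\Omega^2=\lambda_j^{(n)}+\varepsilon^2s. \tag{18}$$

With the continuous-beam values of $\omega$, $g$ and $\Gamma$, define

$$\Phi(z)=\big(\Gamma|z|^2-s+\mathrm i\delta\omega^3\big)z-fg. \tag{19}$$

**Theorem 3.** *Fix $j\geq1$, $\delta>0$, $f>0$, a number $Z>fg/(\delta\omega^3)$, and a bounded set of pairs $(\kappa,s)$ with $\kappa\geq0$. There are positive constants $r,\varepsilon_0,n_0,C$ such that the following holds for all these pairs, all $0<\varepsilon\le\varepsilon_0$ and all $n_0\le n\le\infty$.*

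*There exist $C^1$ maps $y(z)\in X_\perp$ and $\Phi_{\varepsilon,n}(z)\in\mathbb C$ on the disc $|z|\le Z$ with*

$$\|y(z)\|_X\le C\varepsilon^2,\qquad\|\Phi_{\varepsilon,n}-\Phi\|_{C^1}\le C(\varepsilon^2+n^{-2}). \tag{20}$$

*A motion $\theta=\varepsilon(\vartheta_z+y)$, with $|z|\le Z$, $y\in X_\perp$ and $\|y\|_X\le r$, solves Eq. (3) if and only if $y=y(z)$ and $\Phi_{\varepsilon,n}(z)=0$.*

We call these solutions the *resonant responses*. The proof is a Lyapunov–Schmidt reduction. The difficulty is that higher harmonics may resonate with other modes while the damping tends to zero.

*Proof.* Until the last step, all modal quantities refer to the given $n$. Constants are independent of $\varepsilon$, $n$, $z$ and $(\kappa,s)$. Norm subscripts are omitted.

**Step 1: the scaled equation.** Substitute $\theta=\varepsilon\vartheta$ in Eq. (3) and divide by $\varepsilon^3$. This gives

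$$\mathcal A\vartheta+\mathcal N(\vartheta)+\varepsilon^2\mathcal R(\vartheta)=f\mathcal F,\qquad\mathcal F[\psi]=\cos\tau\int(1-x)\psi. \tag{21}$$

By Appendix A, $\mathcal N$ and $\mathcal R$ are smooth maps from $X$ to $Y$. They and their first two derivatives are uniformly bounded on bounded sets. They also preserve the class of odd harmonics.

The linear operator $\mathcal A$ multiplies the component with mode $k$ and harmonic $l$ by

$$\alpha_{kl}=\varepsilon^{-2}(\lambda_k-l^2\Omega^2)+\mathrm i\delta\Omega l\lambda_k .$$

Let $\mathcal G:Y\to X$ divide by $\alpha_{kl}$ when $l$ is odd and $(k,l)\ne(j,\pm1)$, and let it annihilate all other components. The components of Eq. (21) other than $(j,\pm1)$ then read

$$y+\mathcal G\big[\mathcal N(\vartheta_z+y)+\varepsilon^2\mathcal R(\vartheta_z+y)-f\mathcal F\big]=0. \tag{22}$$

**Step 2: bounds for $\mathcal G$.** In modal coordinates $\psi=\sum_k\psi_kv_k$, we have $|\psi|_l^2=\sum_k(\lambda_k+l^2)|\psi_k|^2$. The norm of $\mathcal G$ on harmonic $l$ is therefore $\gamma_l=\sup_k(\lambda_k+l^2)/|\alpha_{kl}|$, with $(j,\pm1)$ omitted. We claim that

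$$\gamma_l\le C\varepsilon^2\quad(|l|=1,3),\qquad\gamma_l\le C\big(\varepsilon^2+|l|^{-1}\big)\quad(l\text{ odd}). \tag{23}$$

For the continuous beam, the numbers $1/\lambda_k$ accumulate only at $0$. Simplicity of $\lambda_j$ and Eqs. (15) and (16) then bound $|1/\lambda_k-1/(l^2\Omega^2)|$ away from zero for $|l|=1,3$ and $(k,l)\neq(j,\pm1)$, provided $n$ is large and $\varepsilon$ is small. Since $\lambda_k\geq1$, this gives the first bound.

For the second bound, suppose first that $\lambda_k$ lies outside $[l^2\Omega^2/2,\,2l^2\Omega^2]$. Then $|\operatorname{Re}\alpha_{kl}|\ge(\lambda_k+l^2\Omega^2)/(3\varepsilon^2)$. If it lies inside this interval, then $|\operatorname{Im}\alpha_{kl}|\ge C^{-1}|l|(\lambda_k+l^2)$.

**Step 3: higher resonances are harmless.** Let $\mathcal B=D\mathcal N(\vartheta_z)$. We show that $\mathrm{Id}+\mathcal{GB}$ has a uniformly bounded inverse on $X_\perp$. Two properties of $\mathcal B$ are used.

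First, $\mathcal B$ shifts harmonics only by $0$ or $\pm2$, because $\mathcal N$ is cubic and autonomous.

Second, use the pairing $\langle R,\eta\rangle=\sum_lR_l[\eta_{-l}]$, which is bounded by $\|R\|\,\|\eta\|$. With this pairing, $\mathcal N$ is the gradient of the time average of

$$\lambda\Big\{\tfrac16m\big(\vartheta_\tau,(\vartheta^3)_\tau\big)-\tfrac18m\big((\vartheta^2)_\tau,(\vartheta^2)_\tau\big)\Big\}+\frac\kappa8\Big(\int\vartheta^2\Big)^2 .$$

So $\mathcal B$ is real and symmetric, and $\langle\mathcal Bu,\bar u\rangle$ is real for every complex $u\in X$.

Let $0\le\nu\le1$, and suppose that $y\in X_\perp$ satisfies $y=\mathcal G(R-\nu\mathcal By)$. Split $y$ into $y^{\rm lo}$, $y^{\rm mid}$ and $y^{\rm hi}$, containing the harmonics $|l|\le3$, $5\le|l|\le L$ and $|l|>L$, respectively. Eq. (23) gives

$$\|y^{\rm lo}\|\le C\varepsilon^2(\|R\|+\|y\|),\qquad\|y^{\rm hi}\|\le C(\varepsilon^2+L^{-1})(\|R\|+\|y\|). \tag{24}$$

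Put $y^+=\sum_{l\ge5}y_le^{\mathrm il\tau}$. The harmonics $l\le-5$ do not couple to those with $l\ge5$. Hence, on the harmonics $l\ge5$,

$$\mathcal Ay^++\nu\mathcal By^+=R-\nu\mathcal By^{\rm lo}.$$

Pair this equation with $\overline{y^+}$ and take imaginary parts. All sums converge because $y\in X$. The term $\langle\mathcal By^+,\overline{y^+}\rangle$ and the real parts of $\alpha_{kl}$ drop out, leaving

$$\delta\Omega\sum_{l\ge5}l\,\|y_l\|_a^2\le C\big(\|R\|+\|y^{\rm lo}\|\big)\|y\|. \tag{25}$$

Since $y$ is real, the same bound controls the negative harmonics. Using $\|\cdot\|_m\le\|\cdot\|_a$ and Eq. (24), we obtain

$$\|y^{\rm mid}\|\le C_L\big(\|R\|+\varepsilon^2\|y\|\big)^{1/2}\|y\|^{1/2}\le\tfrac14\|y\|+C_L^2\big(\|R\|+\varepsilon^2\|y\|\big).$$

Add this to Eq. (24). Choose first $L$ large and then $\varepsilon$ small. The result is $\|y\|\le C\|R\|$.

Now let $u=(\mathrm{Id}+\nu\mathcal{GB})y$. The difference $y-u$ satisfies the equation just treated, with $R=-\nu\mathcal Bu$. Hence $\|y\|\le C\|u\|$ for all $\nu\in[0,1]$. By the method of continuity [14, Theorem 5.2], such a uniform bound carries invertibility from $\nu=0$ to $\nu=1$.

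**Step 4: solving for $y$.** Eq. (22) is equivalent to

$$\begin{aligned}y=-(\mathrm{Id}+\mathcal{GB})^{-1}\mathcal G\Big[&\big(\mathcal N(\vartheta_z)-f\mathcal F\big)+\varepsilon^2\mathcal R(\vartheta_z+y)\\&+\big(\mathcal N(\vartheta_z+y)-\mathcal N(\vartheta_z)-\mathcal By\big)\Big].\end{aligned}$$

The term $\mathcal N(\vartheta_z)-f\mathcal F$ has only the harmonics $\pm1,\pm3$, so $\mathcal G$ maps it to $O(\varepsilon^2)$. On the ball $\|y\|\le r$, the right-hand side therefore has norm at most $C(\varepsilon^2+\|y\|^2)$ and Lipschitz constant at most $C(\varepsilon^2+r)$.

For small $r$ and $\varepsilon$, it is a contraction of the ball. Its unique fixed point $y(z)$ is $C^1$ in $z$ and satisfies $\|y(z)\|\le C\varepsilon^2$.

Let $\partial$ denote differentiation with respect to $\operatorname{Re}z$ or $\operatorname{Im}z$. Differentiating Eq. (22) gives

$$\big(\mathrm{Id}+\mathcal{GB}+O(\varepsilon^2)\big)\partial y=-\mathcal{GB}\,\partial\vartheta_z+O(\varepsilon^2).$$

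Again $\mathcal B\,\partial\vartheta_z$ has only the harmonics $\pm1,\pm3$. Thus $\|\partial y\|\le C\varepsilon^2$.

**Step 5: the remaining equation.** Insert $y(z)$ in Eq. (21), and let $\Phi_{\varepsilon,n}(z)$ be twice the $(j,1)$ component of the residual. The $(j,-1)$ component is its conjugate. By Section 2.2 and Step 4,

$$\Phi_{\varepsilon,n}(z)=\big(\Gamma^{(n)}|z|^2-s+\mathrm i\delta\Omega\lambda^{(n)}\big)z-fg^{(n)}+O(\varepsilon^2)\quad\text{in }C^1 .$$

Theorem 2 now gives Eq. (20). ∎

### 5.2. The single-valued window

Define

$$W_j=\frac{16\,\omega_j^{11}}{9\sqrt3\;b_j^4(b_j+2)^2}\;\frac{d^3}{F^2}. \tag{26}$$

This quantity does not depend on $\varepsilon$, because $d^3/F^2=\delta^3/f^2$.

**Corollary 4.** *Fix $j,\delta,f,Z$ as in Theorem 3, and fix $\kappa\geq0$. On each compact range of $s$ described below, the following statements hold once $\eta=\varepsilon^2+n^{-2}$ is sufficiently small.*

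(a) *If $|\kappa-\kappa_j|<W_j$, there is exactly one resonant response for every $s$ in a given compact interval.*

(b) *If $|\kappa-\kappa_j|>W_j$, there is an open interval $\mathcal I$ on which $s$ has the sign of $\kappa-\kappa_j$. There are exactly three resonant responses on compact subsets of $\mathcal I$, and exactly one on compact sets disjoint from its closure.*

(c) *On a compact interval containing $s_*=\Gamma f^2g^2/(\delta\omega^3)^2$, the peak of $|z|$ lies at $s=s_*+O(\eta^{1/2})$.*

*Proof.* Put $\Delta=\delta\omega^3$, $\rho=|z|^2$ and $\rho_*=f^2g^2/\Delta^2$. Through $z=fg/(\Gamma\rho-s+\mathrm i\Delta)$, the zeros of $\Phi$ correspond one-to-one to the roots of the Duffing relation

$$\rho\big[(\Gamma\rho-s)^2+\Delta^2\big]=f^2g^2. \tag{27}$$

All of them satisfy $\rho\le\rho_*<Z^2$. Set $u=(s-\Gamma\rho)/\Delta$ and $\Lambda=\Gamma f^2g^2/\Delta^3$. Then Eq. (27) becomes

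$$\rho=\frac{\rho_*}{1+u^2},\qquad\frac s\Delta=Q(u):=u+\frac\Lambda{1+u^2}.$$

At a zero, the real Jacobian determinant of $\Phi$ is

$$(2\Gamma\rho-s)^2+\Delta^2-\Gamma^2\rho^2=\Delta^2(1+u^2)\,Q'(u).$$

The maximum of $2|u|/(1+u^2)^2$ is $3\sqrt3/8$. So $Q'>0$ everywhere if $|\Lambda|<8/(3\sqrt3)$. By Eq. (7) and Theorem 1(b), this condition is $|\kappa-\kappa_j|<W_j$.

If $|\Lambda|>8/(3\sqrt3)$, then $Q$ decreases on exactly one interval, and there $u$ and $Q$ have the sign of $\Lambda$. The image of this interval under $\Delta Q$ is $\mathcal I$.

On the stated compact sets, all zeros of $\Phi$ are nondegenerate. The $C^1$ bound (20) therefore preserves their number and moves each by $O(\eta)$. This proves (a) and (b).

For (c), note that $u=0$ is a nondegenerate zero at $s=s_*$. So some response has $\rho\ge\rho_*-O(\eta)$. Every response satisfies Eq. (27) up to $O(\eta)$. Any response of at least this size therefore has $\rho=\rho_*+O(\eta)$ and $(\Gamma\rho-s)^2=O(\eta)$. ∎

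Thus the resonant branch does not bifurcate at $\kappa=\kappa_j$. There the leading-order peak shift merely changes sign. In the limiting equation (27), folds are born at two cusps, $\kappa=\kappa_j\pm W_j$. The softening cusp lies at positive stiffness only when $W_j<\kappa_j$.

## 6. Application to the cantilever with a horizontal spring

Table 1 evaluates Eq. (8) from the classical cantilever constants.

**Table 1.** Transition stiffnesses of the continuous beam.

| $j$ | $\beta_j$ | $b_j$ | $\kappa_j$ |
|---|---|---|---|
| 1 | 1.875104 | 1.376505 | $-0.237$ (always hardening) |
| 2 | 4.694091 | 4.780778 | $63.62$ |
| 3 | 7.854757 | 7.848666 | $760.8$ |
| 4 | 10.995541 | 10.995910 | $3605$ |
| 5 | 14.137168 | 14.137148 | $1.114\times10^4$ |

By Eq. (2), $\kappa<k_{st}$ for every finite spring. Mode $j\ge2$ can therefore be switched exactly when $\kappa_j<k_{st}$, and the required tip spring is

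$$k_x=\frac{\kappa_jk_{st}}{k_{st}-\kappa_j}. \tag{28}$$

The specimen tabulated in [6] has $k_{st}=12(50/0.8)^2=46875$. Its second mode thus changes character at $k_x\approx63.7$, compared with the estimate $k_x\approx100$ in [6].

The leading-order formulas suggest why the plotted curves could not locate this value sharply. For the parameters of [6], $d=0.002$ and $F=0.8$, Corollary 4(c) gives a peak shift

$$\Omega_{\rm peak}-\omega_2\approx\frac{\Gamma}{2\omega_2}\Big(\frac{Fg}{d\omega_2^3}\Big)^2\approx2.35\times10^{-3}\,(\kappa-63.6).$$

At $\kappa=100$, this is about $0.09$, less than a tenth of the linear bandwidth $d\omega_2^2\approx0.97$.

For the same parameters, Eq. (26) gives $W_2\approx318$. Hardening folds are then predicted only for $\kappa$ above about $381$. Softening folds of the free cantilever are predicted only for $F$ above about $1.8$. These figures are evaluations of asymptotic formulas, since the theorems give no explicit values of $\varepsilon_0$ and $n_0$.

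## 7. Conclusion

The softening–hardening transition of a cantilever with a horizontal tip spring has been determined for all modes. The first mode always hardens. Each higher mode of the continuous beam switches once, at the stiffness (8), and Hencky's chain approaches this value at second order. The resonance curves of the untruncated equations follow the Duffing relation, uniformly in the number of links. The bifurcation suggested in [6] is replaced by a single-valued window of half-width (26), bounded by two cusps of the limiting equation.

The analysis concerns small amplitudes and symmetric periodic responses near one mode. It does not address their stability or exclude distant multimodal branches. It also keeps the lumped description of stretching used in [6]. Including distributed axial waves, which matter for high modes of thick beams, is a natural next step.

## Appendix A. Product estimates

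For $\varphi,\psi\in V_n$ and every $2\le n\le\infty$,

$$\|\psi\|_m\le\|\psi\|_\infty\le\|\psi\|_a,\qquad\|\varphi\psi\|_a\le2\|\varphi\|_a\|\psi\|_a,\qquad\|\varphi\psi\|_m\le4\|\varphi\|_a\|\psi\|_m. \tag{A.1}$$

The first two statements follow from the Cauchy–Schwarz inequality and the product rule. For the third, integrate by parts:

$$J(\varphi\psi)(x)=\varphi(x)J\psi(x)-\int_0^xJ\psi\,d\varphi .$$

For the beam, the last term is at most $\|\varphi\|_a\|\psi\|_m$ in modulus. For the chain, it is at most $\|\varphi\|_a\big(h\sum_i|J\psi(x_i)|^2\big)^{1/2}$. The function $J\psi$ is affine on $[x_i,x_i+h/2]$, so the integral of $|J\psi|^2$ over this interval is at least $h|J\psi(x_i)|^2/8$. The resulting constant is $1+\sqrt8<4$.

**Products in $X$.** Let $\chi,\zeta\in X$, and consider $l=p+q$ with $|p|\ge|q|$. Then $|l|\le2|p|$, and Eq. (A.1) gives

$$\langle l\rangle\,|\chi_p\zeta_q|_l\le C\langle p\rangle|\chi_p|_p\,\|\zeta_q\|_a .$$

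Exchange the two factors when $|q|>|p|$ and sum. This gives $\|\chi\zeta\|_X\le C\|\chi\|_X\|\zeta\|_X$. Hence $\sin\theta$ and $\cos\theta-1$ are everywhere convergent power series in $X$, with majorants independent of $n$.

**Inertial terms.** The $l$-th harmonic of $m(\chi_{\tau\tau},\zeta\psi)$ is bounded by

$$4\sum_{p+q=l}p^2\|\chi_p\|_m\|\zeta_q\|_a\|\psi\|_m .$$

We have $\langle l\rangle\|\psi\|_m\le|\psi|_l$ and $p^2\|\chi_p\|_m\le\langle p\rangle|\chi_p|_p$. So this force has $Y$-norm at most $4\|\chi\|_X\|\zeta\|_X$. In the same way, $m(\chi_{\tau\tau},\psi)$ has $Y$-norm at most $\|\chi\|_X$.

**Spring and excitation terms.** From $\langle p+q\rangle\le2\langle p\rangle\langle q\rangle$ and Eq. (A.1), the force $\int\chi\int\zeta\psi$ has $Y$-norm at most $2\|\chi\|_X\|\zeta\|_X$. Likewise, $\cos\tau\int(1-x)\chi\psi$ has $Y$-norm at most $C\|\chi\|_X$, and $\|\mathcal F\|_Y\le C$.

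Every nonlinear term of Eq. (3) is one of these expressions, with $\chi$ and $\zeta$ chosen from $\sin\theta$, $\sin\theta-\theta$ and $\cos\theta-1$. The nonlinearity is therefore an entire map from $X$ to $Y$, with a majorant independent of $n$.

The nonlinear part of the left-hand side of Eq. (3) is odd in $\theta$, and the right-hand side is even in $\theta$. After the scaling (18), everything beyond $\mathcal A\vartheta$, $\mathcal N(\vartheta)$ and $f\mathcal F$ thus carries a factor $\varepsilon^2$. This includes the terms containing $\Omega^2-\lambda$. The same parity shows that odd harmonics are preserved. These are the properties used in Step 1.
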